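# A short proof of energy stability and global well-posedness for the 2D water wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su and Wang showed that small, localized, two-dimensional gravity waves whose velocity is merely square integrable at low frequencies exist globally, decay at the linear rate, and have bounded top-order energy. We give a shorter proof. One algebraic identity reduces Wu's cubic equation to
$$\partial_t(D_t\theta)-i\partial_\alpha\theta=O(\epsilon^3t^{-1-\delta})_{L^2}.$$
Sharp decay then follows from a commutator estimate and interpolation. The proof uses one vector field, kept three derivatives below top order, and needs no spatial regions, wave packets or phase corrections.

## 1. Introduction

### 1.1. Background

Consider an infinitely deep, incompressible, irrotational fluid under gravity, without surface tension. In a Lagrangian parametrization $z(\alpha,t)$, its surface satisfies
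$$z_{tt}-iaz_\alpha=-i,\qquad \bar z_t\ \text{holomorphic},\tag{1.1}$$
with $a$ real. Here "holomorphic" means being the trace of a holomorphic function in the fluid.

Wu [W1] solved (1.1) locally in time. In [W2] she introduced the parametrization $\zeta=z\circ\kappa^{-1}$ for which $\bar\zeta-\alpha$ is holomorphic. Put
$$b=\kappa_t\circ\kappa^{-1},\qquad D_t=\partial_t+b\partial_\alpha,\qquad A=(a\kappa_\alpha)\circ\kappa^{-1},\qquad \mathcal P=D_t^2-iA\partial_\alpha ,$$
and let $\mathcal H$ be the Hilbert transform of the curve $\zeta$. She found that $b$ and $A-1$ are quadratic and that $\mathcal P\theta$ is cubic for $\theta=(I-\mathcal H)(\zeta-\bar\zeta)$. This gave almost global existence.

Global existence is due to Ionescu–Pusateri [IP] and Alazard–Delort [AD], with a shorter proof in [HIT, IT]. Wang [Wa] and Ai–Ifrim–Tataru [AIT] weakened the low-frequency hypotheses. These works allow the top-order energy to grow. Energies with quintic increments were constructed in [W4, DIP], and those of [DIP] give uniform bounds under stronger low-frequency hypotheses.

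The theorem below is due to Su and Wang [SW]; see [SSW] for related work with point vortices. We know of no other proof under its hypotheses.

### 1.2. Main theorem

Let $z_0=z(\cdot,0)-\alpha$ and $z_1=z_t(\cdot,0)$, with $\bar z_1$ holomorphic.

**Theorem 1.1.** *Let $s\ge10$ be an integer. There are $\epsilon_0,\gamma,\delta,C>0$, depending only on $s$, such that if*
$$\|z_1\|_{H^{s+1/2}}+\|z_0\|_{\dot H^{1/2}}+\|z_0'\|_{H^s}+\|\alpha z_1'\|_{H^{s-1/2}}+\|\alpha z_0''\|_{H^{s-1}}\le\epsilon\le\epsilon_0,\tag{1.2}$$
*then (1.1) has a unique global solution, with the following properties.*

**(1)** *For $t\ge1$,*
$$\mathcal P\theta=-2|D_t^2\zeta|^2D_t^2\zeta+R_0=i\frac t\alpha\mathbf 1_{|\alpha|\ge1}|D_t^2\zeta|^2\,P_{\ge t^{-\gamma}}D_t\zeta+R,\tag{1.3}$$
*where $R_0$, $R$ and $(I-\mathcal H)R$ have $L^2$ norm at most $C\epsilon^3t^{-1-\delta}$. The frequency projection can be omitted if also*
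$$\|\alpha\theta_\alpha(\cdot,0)\|_{\dot H^{1/2}}\le\epsilon.\tag{H}$$

**(2)** *For $t\ge0$,*
$$\|D_t\zeta\|_{H^{s+1/2}}+\|\zeta-\alpha\|_{\dot H^{1/2}}+\|\zeta_\alpha-1\|_{H^s}+\|D_t^2\zeta\|_{H^s}\le C\epsilon,$$
$$\|\zeta_\alpha-1\|_{W^{s-2,\infty}}+\|D_t^2\zeta\|_{W^{s-2,\infty}}+\|\partial_\alpha D_t\zeta\|_{W^{s-3,\infty}}\le C\epsilon(1+t)^{-1/2}.$$

**(3)** *The bounds in (2) also hold for $z_t,\ z_{tt},\ z-\kappa$ in place of $D_t\zeta,\ D_t^2\zeta,\ \zeta-\alpha$. Moreover, $\|z_\alpha-1\|_{H^s}\le C\epsilon$.*

**Remark 1.2.** This is [SW, Theorem 1.1] with the following necessary corrections.

- The printed estimates are written with $z$, whereas the abstract and Proposition 3.1 of [SW] concern $\zeta$, as in (2). In Lagrangian labels, the decay of $z_\alpha-1$ and the bound on $\|z-\alpha\|_{\dot H^{1/2}}$ are false. All the other printed estimates are in (3).
- The printed formula (1) has $D_t\theta\approx2D_t\zeta$ as its last factor. The correct constant is the one in the Key Proposition of [SW, §4], which we use. A cutoff is needed because $1/\alpha\notin L^2_{\rm loc}$.
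- Condition (H) is not listed in [SW], but it is used there to bound the initial value of the energy $E^0_{L_0\theta}$. Without it, the projection in (1.3) cannot be dropped.

Counterexamples are given in §B.3.

### 1.3. The difficulty and the main idea

Cubic terms have size $t^{-1}$ in $L^2$ and so just fail to be integrable in time. In [SW] they are evaluated as oscillatory integrals, region by region in $\alpha$. That requires two vector fields up to order $s-1$ and an equation for the velocity potential. A separate wave packet argument gives the decay. We replace these steps by three observations.

**A null identity.** For a linear wave $v_0$, put $v_j=(i\partial_t)^jv_0$. The scaling field controls $\Omega_j=\alpha v_{j+1}-\frac t2v_j$, and
$$v_{j+1}\bar v_l-v_j\bar v_{l+1}=\frac2t\big(\Omega_j\bar v_{l+1}-v_{j+1}\bar\Omega_l\big).\tag{1.4}$$
Thus every product $v_j\bar v_l$ is almost real and slowly varying. The cubic terms are double commutators with $|\partial_\alpha|$, so Calderón's estimate makes them local. Identity (1.4) is a form of the "transition of derivatives" of [SW] that has no singular weights. It rests on the vector fields of [W2] and parallels the null gauge structure of [Ts].

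**Few weighted derivatives.** The stated decay needs the scaling field only up to order $s-3$. At that level its coefficients always multiply a decaying factor. Such a gap between weighted and unweighted regularity also appears in [AD, IP].

**Decay from a weak conservation law.** As in [HN, IP], we bound the Fourier transform of the profile pointwise. We only show that its squared modulus is almost conserved in $H^{-2}$, which takes one commutator estimate. Interpolation with a slowly growing $H^1$ bound finishes the argument. A similar interpolation is applied to a renormalized Hartree profile in [PX].

Beyond standard Fourier analysis, we quote only Wu's local theory, Wu's identities, and the $L^p$ bounds for Calderón commutators. No result of [SW] is used.

### 1.4. Outline of the paper

Section 2 recalls the equations and §3 sets up the bootstrap. Section 4 identifies the nonlinearity. The three bootstrap bounds are improved in §§5–7. Appendix A contains the harmonic analysis, and Appendix B treats Lagrangian labels.

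### 1.5. Notation and conventions

We write $\partial=\partial_\alpha$, $D=-i\partial$, $\Lambda=|D|^{1/2}$ and $S=\frac t2\partial_t+\alpha\partial$. The operators $P_\pm$ project onto positive and negative frequencies. For $\lambda\in2^{\mathbb Z}$, $f_\lambda=P_\lambda f$ is the Littlewood–Paley piece with frequencies $\lambda/2\le|\eta|\le2\lambda$. The symbol $c_\lambda$ denotes any sequence with $\ell^2$ norm $\lesssim1$.

Fix $\gamma=\gamma(s)$ small, and put
$$\nu=\frac{\gamma}{100s},\qquad \delta=\frac{\gamma\nu}{1000},\qquad p=\frac1\delta,\qquad k=s-3,\qquad m=s-\frac{11}8 .$$
Implicit constants depend only on $s$. In bounds, weights of norms and frequency cutoffs, $t$ stands for $\max(1,t)$.

## 2. Preliminaries

### 2.1. Water waves in Wu's coordinates

Set
$$\xi=\zeta-\alpha,\quad w=\xi_\alpha,\quad u=D_t\zeta,\quad \dot u=D_tu,\quad\sigma=D_t\theta,$$
$$q=D_tb-i(A-1),\qquad J=(a_t/a)\circ\kappa^{-1}.$$
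The additive function of $t$ in $\kappa$ is fixed by requiring $b\in L^2$. With $\Delta f=f(\alpha)-f(\beta)$, define
$$B(f_1,\dots,f_n;f_0)=\frac1{\pi i}\int\prod_{j=1}^n\frac{\Delta f_j}{\Delta\zeta}\,f_0'(\beta)\,d\beta .$$
Let $B_n$ be the same integral with $\alpha-\beta$ in place of $\Delta\zeta$. Since $B$ is invariant under reparametrization, $D_t$ acts on it by the Leibniz rule in $f_0,\dots,f_n,\zeta$.

The flat Hilbert transform is $\mathbb H=P_--P_+$, and $\mathcal H=\mathbb H+\mathcal K$ with
$$\mathcal Kf=\frac1{\pi i}\int\log\Big(1+\frac{\Delta\xi}{\alpha-\beta}\Big)f'(\beta)\,d\beta .$$
Holomorphicity means $(I-\mathcal H)\bar u=0$ and $(I-\mathcal H)\bar\xi=0$, the latter modulo constants. Together with $[D_t,\mathcal H]f=B(u;f)$, this gives
$$\begin{aligned}2P_-\xi&=\bar{\mathcal K}\xi,&\theta&=2\xi-(\mathcal K+\bar{\mathcal K})\xi,\\ 2P_-u&=\bar{\mathcal K}u,&\sigma&=2u-(\mathcal K+\bar{\mathcal K})u-B(u;\xi-\bar\xi).\end{aligned}\tag{2.1}$$
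We use the first line to fix the constants in $P_-\xi$ and $\theta$.

The following identities are Wu's [W2]; they are collected in [TW, §2]. We have $\dot u=iw+i(A-1)(1+w)$ and
$$\begin{aligned}(I-\mathcal H)b&=-B(u;\bar\xi),\\ (I-\mathcal H)(A-1)&=iB(u;\bar u)+iB(\dot u;\bar\xi),\\ (I-\mathcal H)D_tb&=B(u;2b-\bar u)-B(\dot u;\bar\xi)+B(u,u;\bar\xi),\\ (I-\mathcal H)(JA\bar\zeta_\alpha)&=2iB(\dot u;\bar u)+2iB(u;\bar{\dot u})-iB(u,u;\bar u).\end{aligned}\tag{2.2}$$
The cubic equations are
$$\mathcal P\theta=G:=\frac2{\pi i}\int\frac{\Delta u\,\Delta(\xi-\bar\xi)}{|\Delta\zeta|^2}u_\beta\,d\beta+B(u,u;\xi-\bar\xi),\qquad \mathcal P\sigma=D_tG+iJA\theta_\alpha.\tag{2.3}$$
Only differences of $\xi$ occur, so $\xi$ need not decay.

### 2.2. Commutators and the energy functional

Let $b_S=Sb-\frac12b$. From $[\partial,D_t]=b_\alpha\partial$ and $[D_t,S]=\frac12D_t-b_S\partial$ we get
$$\mathcal P\partial f=\partial\mathcal Pf-2b_\alpha\partial D_tf-(q_\alpha-2b_\alpha^2)\partial f,\tag{2.4}$$
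$$\mathcal PSf=(S+1)\mathcal Pf-2b_S\partial D_tf-(Sq-2b_Sb_\alpha)\partial f.\tag{2.5}$$
The energy $E[f]=\int A^{-1}|D_tf|^2+\|\Lambda P_+f\|_2^2-\|\Lambda P_-f\|_2^2$ satisfies [W2, Lemma 4.1]
$$\frac d{dt}E[f]=\int\frac1A\Big(2\operatorname{Re}\big(\overline{D_tf}\,\mathcal Pf\big)-J|D_tf|^2\Big).\tag{2.6}$$

### 2.3. Local theory

We use [W1, Theorem 5.11] in the form [W3, Theorem 2.3]. Let $s\ge4$, and let $Z,Z_t,Z_{tt}$ be the position, velocity and acceleration in the Riemann mapping variable. Data with $(Z_t,Z_{tt},Z_\alpha-1)\in H^{s+1/2}\times H^s\times H^s$ have a unique solution, continuous in this space. It extends as long as this norm stays bounded.

Since $\zeta=Z\circ(\alpha+2\operatorname{Re}\xi)$, the same holds for $(u,\dot u,w)$ while $w$ is small. On finite time intervals the weighted norms below stay finite and continuous. As usual, this follows from the energy estimate with $\alpha$ replaced by bounded weights having uniformly bounded derivatives. We make this approximation, and the usual regularization of (2.6), without further comment.

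## 3. Main proposition and proof of the main theorem

### 3.1. Bootstrap assumption

Let $\|f\|_Y^2=\sum_\lambda\langle\lambda\rangle^{2m}\|f_\lambda\|_\infty^2$; Besov norms of this kind are used in [HIT, AIT]. Define
$$\mathcal N_1(f,g)=\|(f,\Lambda g)\|_{H^{s+1/2}},\quad \mathcal N_2(f,g)=t^{-\delta}\|(\Lambda Sf,Sg_\alpha)\|_{H^k},\quad \mathcal N_3(f,g)=t^{1/2}\|(f,\Lambda g)\|_Y,$$
and let $\mathcal N$ be their sum. We assume that, on an interval $[0,t_*]$,
$$\mathcal N(u,\xi)\le\epsilon_1,\qquad\text{where }\epsilon\le\epsilon_1\le\epsilon^{1/2}.\tag{3.1}$$

### 3.2. Main proposition

**Proposition 3.1.** *Under (1.2) and (3.1), $\mathcal N(u,\xi)\le C_0\epsilon$ on $[0,t_*]$, where $C_0$ depends only on $s$.*

This is the combination of Propositions 5.1, 6.2 and 7.1.

### 3.3. Proof of the main theorem

By Lemma B.1, $\mathcal N(u,\xi)\le C_0\epsilon$ at $t=0$, after enlarging $C_0$. Take $\epsilon_1=2C_0\epsilon$. Proposition 3.1, continuity and §2.3 give a global solution satisfying (3.1).

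Since $m>s-\frac32$, summing dyadic pieces gives the bounds on $u$ and $\xi$ in (2). The bounds on $\dot u$ follow from Lemma 4.3 and (4.1). Part (1) is proved in Proposition 4.7 and §7.2, and part (3) in §B.2. ∎

## 4. Estimates for the relevant quantities

We assume (1.2) and (3.1) from now on.

### 4.1. Expansion by degree

Put $\rho=\epsilon_1t^{-1/2+\delta}$ and
$$\|f\|_X=\|f\|_{W^{k+1,p}}+t^{-1/2}\big(\|f\|_{H^s}+\|Sf\|_{H^k}\big),\qquad \|f\|_{X'}=\|f'\|_X+\|f\|_{\dot B^{1/2}_{\infty,2}}.$$
Let $X^\circ\supset X$ be defined like $X$, with $\|\Lambda Sf\|_{H^{k-1/2}}$ in place of $\|Sf\|_{H^k}$. The space $X$ is an algebra on which $P_\pm$ are bounded. Interpolating $\mathcal N_1$ and $\mathcal N_3$, and using $\dot B^0_{p,2}\subset L^p$, we get
$$\|u\|_{X^\circ}+\|\xi\|_{X'}+\|\xi\|_{\dot B^{1/2}_{p,2}}\lesssim\rho .$$

Write $f=O_d$ if $\|f\|_X\lesssim\rho^d$. Call a function *negligible* if its $L^2$ norm is $\lesssim\epsilon_1^3t^{-1-\gamma/4}$. Then $O_4$ terms are negligible, together with $s$ derivatives.

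If $f=O_2$, the geometric mean of the Bernstein bounds from $W^{k+1,p}$ and $H^s$ gives
$$\|f\|_Y+\|f\|_{W^{s-2,\infty}}\lesssim t^{1/4}\rho^2\le\epsilon_1^2t^{-1/2}.\tag{4.1}$$
This does not use the bound on $Sf$.

**Lemma 4.1.** *Let $n\ge1$. If each $X_j$ is $X^\circ$ or $X'$, and at least one is $X^\circ$, then*
$$\|B_n(f_1,\dots,f_n;f_0)\|_X\le C^n\prod_j\|f_j\|_{X_j}.$$

*Proof.* Both $\partial$ and $S$ obey the Leibniz rule, the latter with an extra term $-nB_n$.

For the $H^s$ and $W^{k+1,p}$ norms, use (A.2) with $f_i$ the most differentiated argument. If there are no derivatives, take an $X^\circ$ argument. The other arguments carry at most $s/2\le k-1$ derivatives.

For $\partial^jSB_n$ with $j\le k$, consider the argument that carries $S$.

- If it is also differentiated, put it in $L^2$ by (A.2).
- Otherwise, if another argument is differentiated or lies in $X^\circ$, use (A.3). Put the most differentiated such argument in $L^\infty$, and the derivative of the $S$-argument in $L^2$.
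- In the remaining case $j=0$ and $S$ falls on an $X^\circ$ argument. Use (A.4). ∎

Expanding in powers of $\Delta\xi/(\alpha-\beta)$ and its conjugate, we may apply Lemma 4.1 to every integral of §2.1. Define
$$v_{-1}=-\tfrac i2P_+\theta,\qquad v_0=\tfrac12P_+\sigma,\qquad v_{j+2}=Dv_j .$$

**Lemma 4.2.** *Any two of the pairs $(u,\xi)$, $\frac12(\sigma,\theta)$, $(v_0,iv_{-1})$ differ by $O(\rho^2)$ in $X\times X'$ and by $O(\epsilon_1^2)$ in $\mathcal N$.*

*Proof.* By (2.1), it suffices to estimate $\mathcal K\xi$, $\bar{\mathcal K}\xi$ and $\mathcal Lu$, where $\mathcal L$ is $\mathcal K$, $\bar{\mathcal K}$ or $B(\,\cdot\,;\xi-\bar\xi)$.

Lemma 4.1 shows that $\mathcal Lu$ and $\partial\mathcal K\xi$ are $O_2$. By (A.4), $\|\mathcal K\xi\|_p+t^{-1/2}\|\mathcal K\xi\|_2\lesssim\rho^2$. The same holds for $\bar{\mathcal K}\xi$. With (4.1), this proves everything except the last half derivative of $\mathcal Lu$ in $\mathcal N_1$ and $\mathcal N_2$.

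Let $\Gamma=\partial^s$ or $\partial^kS$. By (A.2), $\mathcal L$ has norm $O(\epsilon_1)$ on $L^2$ and $H^1$, hence on $H^{1/2}$. This handles $\mathcal L\Gamma u$.

In $\partial[\Gamma,\mathcal L]u$, the functions $u,w$ carry at most $s$ derivatives, and $Su,Sw$ at most $k$. The proof of Lemma 4.1, with $H^s\subset W^{k+2,p}$, therefore bounds $\|[\Gamma,\mathcal L]u\|_{H^1}$ by $C\epsilon_1^2$ and $C\epsilon_1^2t^\delta$ respectively. ∎

In particular, for each fixed $j\ge-1$,
$$\begin{aligned}\|P_\lambda v_j\|_2&\le\epsilon_1c_\lambda\lambda^{j/2}\langle\lambda\rangle^{-s-1/2},\\ \|P_\lambda v_j\|_\infty&\le\epsilon_1t^{-1/2}c_\lambda\lambda^{j/2}\langle\lambda\rangle^{-m},\\ \|P_\lambda Sv_j\|_2&\le\epsilon_1t^{\delta}c_\lambda\lambda^{(j-1)/2}\langle\lambda\rangle^{-k}.\end{aligned}\tag{4.2}$$
The equation for $\theta$ becomes $i\partial_tv_j=v_{j+1}+r_j$, where
$$r_{-1}=-\tfrac12P_+(b\theta_\alpha),\qquad r_0=\tfrac i2P_+\big(G-b\sigma_\alpha+i(A-1)\theta_\alpha\big),\qquad r_{j+2}=Dr_j.\tag{4.3}$$
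To describe the leading terms, let $\Pi_{jl}=P_+(v_j\bar v_l)$ and
$$T(f,g,h)=[f,[g,|D|]]h=fg|D|h-f|D|(gh)-g|D|(fh)+|D|(fgh).$$

**Lemma 4.3.** *We have $\dot u=iw+O_2$, $D_t\sigma=2iw+O_2$ and $w=-v_1+O_2$. Modulo $O_3$,*
$$b=2\operatorname{Re}\Pi_{01},\qquad q=-2i\,\overline{(\Pi_{02}-\Pi_{11})},\qquad J=4\operatorname{Im}(\Pi_{12}-\Pi_{03}).\tag{4.4}$$
*Modulo $O_4$,*
$$\begin{aligned}G&=iT(v_0,v_0,\bar v_1)-2iT(v_0,\bar v_{-1},v_2),\\ D_tG&=2T(v_1,v_0,\bar v_1)-T(v_0,v_0,\bar v_2)\\&\quad-2T(v_1,\bar v_{-1},v_2)+2T(v_0,\bar v_0,v_2)-2T(v_0,\bar v_{-1},v_3).\end{aligned}\tag{4.5}$$
*Consequently $\|r_{-1}\|_{H^s}+\|r_0\|_{H^{s-1}}\lesssim\epsilon_1^3t^{-1+3\delta}$.*

*Proof.* For real $f$ we have $\operatorname{Re}(I-\mathbb H)f=f$. Take real parts in (2.2) and insert $\dot u=iw+i(A-1)(1+w)$. By Lemma 4.1, each equation in turn has the form $f+Mf=O_2$, where $M$ has norm $O(\rho)$ on $X$. Hence $b,A-1,D_tb,J$ are $O_2$. Modulo $O_3$, they equal the real parts of the quadratic terms on the right of (2.2). Also $D_t\sigma=iA\theta_\alpha+G$.

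By Lemma 4.2 we may replace $(\xi,u,\dot u)$ by $(iv_{-1},v_0,-iv_1)$ in leading terms. If $g$ has positive frequencies, then $B_1(f;\bar g)=2P_+(f\bar g')$. This gives (4.4).

Next, $B_2(f,g;h)=iT(f,g,h')$, and $T$ vanishes when all three arguments have positive frequencies. This gives the formula for $G$. For $D_tG$, first apply the Leibniz rule to (2.3). Derivatives of the denominators contribute $O_4$. ∎

### 4.2. The null identity

Define
$$\tilde f=\sum_{t^{-\gamma}\le\lambda\le t^\gamma}f_\lambda,\qquad f^\flat=\sum_{t^{-\gamma}\le\lambda\le t^\gamma/32}f_\lambda,\qquad f^\sharp=\sum_{\lambda>t^\gamma}f_\lambda .$$
For expressions of degree $d=2,3$ in the $\tilde v_j$, write $f\equiv g$ if $\|f-g\|_{H^{s+1}}\lesssim\epsilon_1^dt^{-3/2+C\gamma}$ for some $C=C(s)$. These expressions have frequencies $O(t^\gamma)$. Hence $\equiv$ is preserved by $D$, by $P_\pm$, and by multiplying a quadratic expression by $\tilde v_j$. We take $\gamma$ so small that $C\gamma\le\frac14$ for the finitely many $C$ that occur.

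**Lemma 4.4.** *Let all indices lie in $[-1,4s]$. Modulo $\equiv$, the products $\tilde v_j\bar{\tilde v}_l$ and $\tilde v_j\tilde v_{j'}\bar{\tilde v}_l$ depend only on the sum of their indices. Moreover,*
$$\operatorname{Im}(\tilde v_j\bar{\tilde v}_l)\equiv0,\qquad D(\tilde v_j\bar{\tilde v}_l)\equiv0,\tag{4.6}$$
$$T(\tilde v_j,\tilde v_{j'},\bar{\tilde v}_l)\equiv2\tilde v_{j+2}\tilde v_{j'}\bar{\tilde v}_l,\qquad T(\tilde v_j,\bar{\tilde v}_l,\tilde v_{j'})\equiv0.\tag{4.7}$$
*The same holds with $v^\flat$ in place of $\tilde v$.*

*Proof.* We may assume $t\ge1$. Let $\Omega_j=\alpha v_{j+1}-\frac t2v_j$. By (4.3), $\Omega_{j+1}=-iSv_j+\frac t2r_j$, so
$$\|(\Lambda\Omega_1,\Omega_2)\|_{H^k}\lesssim\epsilon_1t^{3\delta}.\tag{4.8}$$
Write $\tilde f=\chi(D)f$ and $\tilde\Omega_j=\alpha\tilde v_{j+1}-\frac t2\tilde v_j$. For $j=1,2$,
$$\tilde\Omega_{j+2l}=\chi(D)D^l\Omega_j+[\alpha,\chi(D)D^l]v_{j+1}.$$
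Thus $\|\tilde\Omega_j\|_2\lesssim\epsilon_1t^{C\gamma}$ for all indices in question. Also $\|\tilde v_j\|_\infty\lesssim\epsilon_1t^{-1/2+C\gamma}$.

The algebraic identity (1.4), applied to $\tilde v$, now gives $\tilde v_{j+1}\bar{\tilde v}_l\equiv\tilde v_j\bar{\tilde v}_{l+1}$. This proves the first assertion. It implies (4.6), because $D(\tilde v_j\bar{\tilde v}_l)=\tilde v_{j+2}\bar{\tilde v}_l-\tilde v_j\bar{\tilde v}_{l+2}$.

In both cases of (4.7), the arguments $f,g,h$ satisfy $D(gh)\equiv0$. Calderón's estimate $\|[|D|,V]f\|_2\lesssim\|V'\|_\infty\|f\|_2$ gives $|D|(fgh)\equiv gh\,Df$. Hence
$$T(f,g,h)\equiv g\big(f|D|h+hDf-|D|(fh)\big).$$
In the first case $|D|(fh)\equiv0$. In the second case the bracket vanishes by the Leibniz rule. ∎

### 4.3. Frequency truncation

Each of the seven terms in (4.5) has the form $T(v_j,g,h)$ with $j\in\{0,1\}$. Let $d\in\{1,2\}$ be the sum of its three indices, so that $d-j\ge1$. The factor $\lambda_3$ in the next lemma reflects the "minimum of frequencies" symbol familiar from [DKZ].

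**Lemma 4.5.** *In such a term, replace the three arguments by functions at dyadic frequencies $\mu_1,\mu_2,\mu_3$, keeping the signs of the frequencies. Suppose that a function replacing $v_i$ or $\bar v_i$ at frequency $\mu$ has norm at most $\mu^{i/2}$, one of them in $L^2$ and the other two in $L^\infty$. If $\lambda_1\ge\lambda_2\ge\lambda_3$ is the ordering of the $\mu$'s, then*
$$\|T\|_2\lesssim\mu_1^{j/2}\lambda_2^{(d-j)/2}\lambda_3 .$$

*Proof.* We first show that $T(f,g,h)$ is bounded by $\min(\mu_1,\mu_2)$ times the product of the norms. By symmetry let $\mu_2\le\mu_1$, and write
$$T=f[g,|D|]h-[g,|D|](fh).$$
Then (A.1) applies, except to the first term when $f\in L^2$. There we need $\|[g,|D|]h\|_\infty\lesssim\mu_2\|g\|_\infty\|h\|_\infty$. For $\mu_3\le8\mu_2$ this is Bernstein's inequality. Otherwise $[g,|D|]h=(Dg)\,\mathbb Hh$, and it is again clear.

Terms of type $T(v_j,v_0,\bar v_l)$ vanish unless $\mu_3\lesssim\max(\mu_1,\mu_2)$, so $\mu_3\lesssim\lambda_2$. When $\mu_3\ll\min(\mu_1,\mu_2)$ they equal $2fg|D|h$. So the factor $\min(\mu_1,\mu_2)$ improves to $\lambda_3$, and the claim follows.

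Terms of type $T(v_j,\bar v_l,v_{j'})$ vanish unless $\mu_3\lesssim\mu_2$. Then $\min(\mu_1,\mu_2)\mu_3\sim\lambda_2\lambda_3$ and $\mu_3\lesssim\lambda_2\lesssim\mu_2$. Since $l\le0$ and $j'\ge2$, the claim follows. ∎

**Lemma 4.6.** *For $j\in\{0,1\}$, $1\le l\le3$, and each term $T(v_j,g,h)$ in (4.5),*
$$\|\Pi_{jl}-P_+(\tilde v_j\bar{\tilde v}_l)\|_{W^{k,\infty}}\lesssim\epsilon_1^2t^{-1-\gamma/3},\tag{4.9}$$
$$\|\Pi_{jl}-P_+(\tilde v_j\bar{\tilde v}_l)-j\,v_1^\sharp\bar v_l^\flat\|_{H^s}\lesssim\epsilon_1^2t^{-1/2-\gamma/2},\tag{4.10}$$
$$\|T(v_j,g,h)-T(\tilde v_j,\tilde g,\tilde h)-j\,T(v_1^\sharp,g^\flat,h^\flat)\|_{H^s}\lesssim\epsilon_1^3t^{-1-\gamma/2}.\tag{4.11}$$

*Proof.* The piece $P_+(P_\lambda v_j\,\overline{P_\mu v_l})$ vanishes unless $\mu\le4\lambda$. By (4.2), and Bernstein's inequality from $L^p$, its norms in $W^{k,\infty}$ and $H^s$ are bounded respectively by constant multiples of
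$$\epsilon_1^2t^{-1+\delta}\,\lambda^\delta\langle\lambda\rangle^{-1}\mu^{1/2}\langle\mu\rangle^{-1},\qquad \epsilon_1^2t^{-1/2}\,c_\lambda\lambda^{j/2}\langle\lambda\rangle^{-1/2}\mu^{1/2}\langle\mu\rangle^{-1}.$$
Summing the first bound over pairs with $\mu\lesssim t^{-\gamma}$ or $\lambda\gtrsim t^\gamma$ gives (4.9).

For (4.10), the pieces with fixed $\mu$ are almost orthogonal in $\lambda$. So the ranges $\mu\lesssim t^{-\gamma}$ and $\mu>t^\gamma/32$ gain $t^{-\gamma/2}$. What remains is $v_j^\sharp\bar v_l^\flat$, which also gains $t^{-\gamma/2}$ if $j=0$.

For (4.11), put the highest frequency in $L^2$. By Lemma 4.5, a dyadic piece has $H^s$ norm
$$\lesssim\epsilon_1^3t^{-1}\,c_{\lambda_1}\,\mu_1^{j/2}\langle\lambda_1\rangle^{-1/2}\,\lambda_2^{1/2}\langle\lambda_2\rangle^{1-m}\lambda_3 .$$
We again sum in $\lambda_1$ by almost orthogonality. The ranges $\lambda_3<t^{-\gamma}$ and $\lambda_2>t^\gamma/32$ gain $t^{-\gamma}$. The remaining pieces of the difference have $\lambda_1>t^\gamma$. They gain $t^{-\gamma/2}$ unless $j=1$ and $\mu_1=\lambda_1$, and those pieces add up to $T(v_1^\sharp,g^\flat,h^\flat)$. ∎

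### 4.4. The structure of the equations

**Proposition 4.7.** *We have*
$$\|b_\alpha\|_{W^{k-1,\infty}}+\|(q,J)\|_{W^{k,\infty}}+\|b-\tilde v_0\bar{\tilde v}_1\|_\infty\lesssim\epsilon_1^2t^{-1-\gamma/3},\tag{4.12}$$
$$\|(b_\alpha,q,J)\|_{H^{s-1}}\lesssim\epsilon_1^2t^{-1/2-\gamma/3}.\tag{4.13}$$
*The functions $G+2|\dot u|^2\dot u$, $G-b\sigma_\alpha$ and $r_0$ are negligible.*

*Proof.* Insert (4.9) and (4.10) into (4.4), and note that $\|v_1^\sharp\|_{H^{s-1}}\lesssim\epsilon_1t^{-\gamma}$. By Lemma 4.4, the truncated forms of $b_\alpha,q,J$ are $\equiv0$. Since $2\operatorname{Re}P_+V=V$ for real $V$, the truncated form of $b$ is $\equiv\tilde v_0\bar{\tilde v}_1$. This proves (4.12) and (4.13).

By (4.5), (4.11) and Lemma 4.4, $G$ differs negligibly from
$$2i\,\tilde v_0\bar{\tilde v}_1\tilde v_2\equiv2i|\tilde v_1|^2\tilde v_1 .$$
For $l=1,2$, (4.2) gives
$$\|v_l-\tilde v_l\|_2+t^{1/2}\|v_l-\tilde v_l\|_\infty\lesssim\epsilon_1t^{-\gamma/2},\tag{4.14}$$
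and likewise for $v_l^\flat$. Now use $\sigma=2v_0+O_2$, $\dot u=-iv_1+O_2$ and $A-1=-\operatorname{Im}q$. ∎

This proves the first equality in (1.3). It also proves the formula in the abstract, since $\partial_t\sigma-i\theta_\alpha=G-b\sigma_\alpha+i(A-1)\theta_\alpha$.

## 5. Energy estimates

**Proposition 5.1.** *For $f=\theta$ and $f=D^s\sigma$, we have $|\frac d{dt}E[f]|\lesssim\epsilon_1^4t^{-1-\gamma/4}$. Consequently $\mathcal N_1(u,\xi)\lesssim\epsilon$.*

*Proof.* By (4.12), we may drop $J$ and replace $A$ by $1$ in (2.6). For $f=\theta$, replace $G$ by $b\sigma_\alpha$, and use (4.12) in
$$2\operatorname{Re}\int b\,\bar\sigma\sigma_\alpha=-\int b_\alpha|\sigma|^2 .$$

Now let $f=D^s\sigma$ and $y=D^sv_1$. Iterate (2.4), starting from (2.3). Every term containing a derivative of $b$, or $q$ or $J$ with at most $s-1$ derivatives, is negligible. Indeed, if that coefficient has at most $k$ derivatives, use (4.12). Otherwise use (4.13) and put the other factors in $L^\infty$. By Lemma 4.3, modulo negligible terms,
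$$\mathcal Pf=D^sD_tG-8iv_1D^s\operatorname{Im}(\Pi_{12}-\Pi_{03})-4v_2D^s\overline{(\Pi_{02}-\Pi_{11})}.\tag{5.1}$$

We claim that, modulo negligible terms and terms with only negative frequencies,
$$\mathcal Pf=V_1\tilde y+V_2y^\sharp,\qquad V_i\text{ real},\qquad\|\partial V_i\|_\infty\lesssim\epsilon_1^2t^{-5/4}.\tag{5.2}$$

Consider the last two terms of (5.1). By (4.10), (4.6) and (4.14), they reduce to $-4v_1^\flat\bar v_2^\flat y^\sharp$ and multiples of $v_1^\flat v_2^\flat\overline{y^\sharp}$. The former has the required form by (4.6). The latter have negative frequencies.

For $D^sD_tG$, use (4.11), noting that the coefficients in (4.5) are real. By Lemma 4.4, each $D^sT(\tilde v_j,\tilde g,\tilde h)$ is $\equiv$ a real multiple of $\tilde v_2\bar{\tilde v}_1\tilde y$. By separation of frequencies,
$$T(v_1^\sharp,g^\flat,h^\flat)=Vv_1^\sharp,\qquad V=g^\flat|D|h^\flat+h^\flat Dg^\flat-|D|(g^\flat h^\flat).$$
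Here $\operatorname{Im}V\equiv0$ and $DV\equiv0$ by (4.6). This proves (5.2).

We have $\|\mathcal Pf\|_2\lesssim t^{1/2}\rho^3$ and $\|D_tf+2iy\|_2\lesssim t^{1/2}\rho^2$. So it remains to bound $\operatorname{Im}\langle\mathcal Pf,y\rangle$, to which negative frequencies do not contribute. If $\chi(D)$ is either cutoff in (5.2), then
$$2\,|\operatorname{Im}\langle V_i\chi(D)y,y\rangle|=|\langle[V_i,\chi(D)]y,y\rangle|\lesssim t^\gamma\|\partial V_i\|_\infty\|y\|_2^2 .$$
This proves the first assertion.

Both energies are therefore $O(\epsilon^2+\epsilon_1^4)=O(\epsilon^2)$. By Lemma 4.2, $\|\Lambda P_-f\|_2\lesssim\epsilon_1^2\le\epsilon$. Hence $\sigma$, $\Lambda\theta$, $y$ and $\Lambda D^s\sigma$ are $O(\epsilon)$ in $L^2$. Interpolation and Lemma 4.2 finish the proof. ∎

With $\epsilon_1=2C_0\epsilon$, this also gives the almost conservation law $|E(t)-E(0)|\lesssim\epsilon^4$.

## 6. Vector field estimates

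**Lemma 6.1.** *For $j\in\{0,1\}$, $1\le l\le3$, and each term $T$ of $D_tG$ in (4.5),*
$$\|(\Pi_{jl},S\Pi_{jl})\|_{H^k}\lesssim\epsilon_1^2t^{-1/2+\delta},\qquad \|(T,ST)\|_{H^k}\lesssim\epsilon_1^3t^{-1+\delta}.$$

*Proof.* The field $S$ obeys the Leibniz rule, with an extra term $-T$ in $ST$. Also, $v_j$ satisfies the bound stated for $Sv_j$ in (4.2). So it suffices to treat terms in which one factor carries $S$. We put that factor in $L^2$.

For $\Pi_{jl}$, a piece with frequencies $\mu\sim\lambda$ has $H^k$ norm $\lesssim\epsilon_1^2t^{-1/2+\delta}c_\lambda c_\mu$. These are summable by Cauchy–Schwarz. The rest is an almost orthogonal sum $\sum_\lambda f_\lambda\overline{P_{\le\lambda/8}g}$. For it we use (4.2) together with
$$\|P_{\le\lambda}v_l\|_\infty\lesssim\epsilon_1t^{-1/2}\min(1,\lambda^{1/2}),\qquad\|Sv_l\|_2\lesssim\epsilon_1t^\delta .$$

For $T$, use Lemma 4.5 and divide by $\epsilon_1^3t^{-1+\delta}$. If $S$ falls on the highest frequency, a piece has $H^k$ norm $\lesssim c_{\lambda_1}\lambda_2^{1/2}\langle\lambda_2\rangle^{-m}\lambda_3$, and we sum in $\lambda_1$ by almost orthogonality. Otherwise the bound is $(\lambda_1\lambda_2\lambda_3)^{1/2}\langle\lambda_1\rangle^{k-m}\langle\lambda_2\rangle^{-k}$, which is absolutely summable. ∎

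**Proposition 6.2.** $\mathcal N_2(u,\xi)\lesssim\epsilon$.

*Proof.* Since $k+1=s-2$, (3.1) and (4.1) give
$$\|(\theta_\alpha,\sigma_\alpha,\partial D_t\sigma)\|_{W^{k,\infty}}\lesssim\epsilon_1t^{-1/2}.$$
Hence (2.3), (2.5), (4.12) and Lemmas 4.3 and 6.1 give $\|\mathcal PS\sigma\|_{H^k}\lesssim\epsilon_1^3t^{-1+\delta}$. Moreover,
$$D_tS\sigma=(S+\tfrac12)D_t\sigma-b_S\sigma_\alpha=2i(S+\tfrac12)w+O(\epsilon_1^2)_{H^k}.\tag{6.1}$$

Let $f=\partial^jS\sigma$ with $j\le k$. By (2.4) and (4.12), $\|\mathcal Pf\|_2\lesssim\epsilon_1^3t^{-1+\delta}$ and $\|D_tf\|_2\lesssim\epsilon_1t^\delta$. So (2.6) gives $|\frac d{dt}E[f]|\lesssim\epsilon_1^4t^{-1+2\delta}$, and $E[f]\lesssim\epsilon^2t^{2\delta}$.

By Lemma 4.2, $\|\Lambda P_-f\|_2\lesssim\epsilon t^\delta$. Thus $\|(D_tf,\Lambda f)\|_2\lesssim\epsilon t^\delta$. The claim follows from (6.1), Lemma 4.2 and Proposition 5.1. ∎

## 7. Decay estimates

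### 7.1. Sharp decay

**Proposition 7.1.** $\mathcal N_3(u,\xi)\lesssim\epsilon$.

*Proof.* Put
$$\psi^\pm=v_0\pm\Lambda v_{-1},\qquad F^\pm=r_0\pm\Lambda r_{-1},\qquad\phi^\pm=e^{\pm it\Lambda}\psi^\pm .$$
Then $i\partial_t\phi^\pm=e^{\pm it\Lambda}F^\pm$. Since $S$ commutes with $e^{\pm it\Lambda}$, we have $\alpha\partial\phi^\pm=e^{\pm it\Lambda}(S\psi^\pm+\frac{it}2F^\pm)$. Omitting the signs, we obtain from Propositions 5.1 and 6.2 and Lemmas 4.2 and 4.3 that
$$\|\phi_\lambda\|_2\le\epsilon c_\lambda\langle\lambda\rangle^{-s-1/2},\qquad\lambda^{3/2}\|\alpha\phi_\lambda\|_2\le\epsilon t^{3\delta}c_\lambda\langle\lambda\rangle^{-k}.\tag{7.1}$$
We also use the elementary inequality
$$\lambda^{3/4}\|g\|_1\lesssim\|g\|_2^{1/2}\big(\lambda^{3/2}\|\alpha g\|_2\big)^{1/2}.\tag{7.2}$$
Define
$$d_\lambda=\epsilon\lambda^{-m-1/16}\quad(\lambda\ge1),\qquad d_\lambda=\epsilon\lambda^{\nu/40}+\sum_\pm\lambda^{3/4}\|\phi^\pm_\lambda(0)\|_1\quad(\lambda<1).$$
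By (7.1) and (7.2), $\sum\langle\lambda\rangle^{2m}d_\lambda^2\lesssim\epsilon^2$. For $t\le1$ the proposition follows from Sobolev embedding. By Lemma 4.2, it therefore suffices to prove
$$\|\psi_\lambda(t)\|_\infty\lesssim t^{-1/2}d_\lambda\qquad(t\ge1).\tag{7.3}$$
Let $\lambda_*=\max(\lambda,\lambda^{-1})$ and $t_\lambda=\lambda_*^{1/\nu}$.

*Step 1: $t\le t_\lambda$.* We show that
$$\lambda^{3/4}\|\phi_\lambda(t)\|_1\lesssim d_\lambda,\tag{7.4}$$
which implies (7.3) by (A.5). For $\lambda\ge1$, (7.1) and (7.2) bound the left side by $C\epsilon\lambda^{-m-1/8}t_\lambda^{3\delta/2}\lesssim d_\lambda$.

Let $\lambda<1$, so that $\lambda\le t^{-\nu}$. By Proposition 4.7 and Lemma 4.3,
$$\|F_\lambda\|_2\lesssim\|r_0\|_2+\lambda^{1/2}\|r_{-1}\|_2\lesssim\epsilon t^{-1-\nu/4}.$$
Cauchy–Schwarz in (2.3), with $\iint|\Delta f|^2(\alpha-\beta)^{-2}\sim\|f\|_{\dot H^{1/2}}^2$, gives $\|G\|_1\lesssim\epsilon_1^3$. The products $b\sigma_\alpha$ and $(A-1)\theta_\alpha$ obey the same bound. Bernstein's inequality thus gives $\|F_\lambda\|_2\lesssim\epsilon\lambda^{1/2}$. A geometric mean of the two bounds is
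$$\|F_\lambda\|_2\lesssim\epsilon\lambda^{\nu/20}t^{-1-\nu/8}.$$
Apply (7.2) to the increment of $\phi_\lambda$ over a subinterval of $[\tau,2\tau]$, or of $[0,1]$ with $\tau=1$. The result is $\lesssim\epsilon\lambda^{\nu/40}\tau^{-\nu/16+3\delta/2}$. Summing over dyadic $\tau$ gives (7.4).

*Step 2: $t\ge t_\lambda$.* Let $n(\eta,t)=\sum_\pm|\widehat{\phi^\pm_\lambda}(\eta,t)|^2$. For real $g\in H^2$, put $M=g(D)P_\lambda^2P_+$. With the unitary Fourier transform, (4.3) gives
$$\frac d{dt}\int gn\,d\eta=2\sum_\pm\operatorname{Im}\langle F^\pm,M\psi^\pm\rangle=4\operatorname{Im}\langle r_0,Mv_0\rangle+\frac1{2i}\langle[M,b]\theta_\alpha,\theta_\alpha\rangle .$$
If $K$ is the convolution kernel of $M$, then
$$\|[M,b]\|_{L^2\to L^2}\le\|b_\alpha\|_\infty\|\alpha K\|_1\lesssim\lambda_*^2\|b_\alpha\|_\infty\|g\|_{H^2}.$$
Proposition 4.7 and (7.1) now give, at all times,
$$\|\partial_tn\|_{H^{-2}}\lesssim\epsilon_1^4\lambda_*^2t^{-1-\gamma/4},\qquad\|n\|_{H^1}\lesssim\epsilon^2\lambda_*^3t^{6\delta}.\tag{7.5}$$

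Since $\|f\|_\infty\lesssim\|f\|_{H^{-2}}^{1/6}\|f\|_{H^1}^{5/6}$, the increment of $n$ over a subinterval of $[\tau,2\tau]$ is $O(\epsilon^2\lambda_*^3\tau^{-\gamma/25})$ in $L^\infty$. Summing over $\tau=2^it_\lambda$ gives $\|n(t)-n(t_\lambda)\|_\infty\lesssim\epsilon^2\lambda_*^{-2s}$. By (7.4) at time $t_\lambda$, it follows that
$$\lambda^{3/4}\|\widehat{\phi_\lambda}(t)\|_\infty\lesssim d_\lambda .$$
Finally, apply (A.6). By (7.1), its last term is $\lesssim\epsilon\lambda_*t^{-3/4+3\delta}\lesssim t^{-1/2}d_\lambda$. ∎

This completes the proof of Proposition 3.1. From now on $\epsilon_1=2C_0\epsilon$.

### 7.2. The second form of (1.3)

Apply $P_{>1/t}$ to $\frac t2v_1=\alpha v_2-\Omega_1$. By (4.8) and (4.2),
$$\|P_{>1/t}\Omega_1\|_\infty+\|[P_{>1/t},\alpha]v_2\|_\infty+t\|P_{\le1/t}v_1\|_\infty\lesssim\epsilon t^{4\delta}.$$
Since $\dot u=-iv_1+O_2$, we get $t|\dot u|\lesssim|\alpha P_{>1/t}v_2|+\epsilon t^{4\delta}$. Hence
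$$\|(t/\alpha)\dot u\|_{L^2(|\alpha|\ge1)}\lesssim\epsilon t^{4\delta}.\tag{7.6}$$

We work modulo $O(\epsilon^3t^{-1-\delta})$ in $L^2(|\alpha|\ge1)$. By (7.6), we may replace $\bar{\dot u}$ by $i\bar{\tilde v}_1$ and $P_{\ge t^{-\gamma}}u$ by $\tilde v_0$. Thus
$$i\frac t\alpha|\dot u|^2P_{\ge t^{-\gamma}}u=-\dot u\,\bar{\tilde v}_1\frac t\alpha\tilde v_0=-2|\tilde v_1|^2\dot u+\frac2\alpha\dot u\,\bar{\tilde v}_1\tilde\Omega_0=-2|\dot u|^2\dot u .$$
The last step uses (7.6), $\|\tilde\Omega_0\|_\infty\lesssim\epsilon t^{C\gamma}$ and (4.14). On $|\alpha|\le1$ we have $|\dot u|^3\lesssim\epsilon^3t^{-3/2}$. This proves (1.3), and $\mathcal H$ is bounded on $L^2$ by (A.2).

Now assume (H). By Lemmas B.1 and 4.2, also $\|\alpha\sigma_\alpha(0)\|_2\lesssim\epsilon$. Hence $\|\alpha\phi_\lambda(0)\|_2\lesssim\epsilon\lambda^{-1}$, and (7.2) gives $d_\lambda\lesssim\epsilon\lambda^{\nu/40}$ for $\lambda<1$. By (7.3),
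$$\|P_{<t^{-\gamma}}u\|_\infty\lesssim\epsilon t^{-1/2-\gamma\nu/40}.$$
By (7.6), the projection can then be dropped. This proves part (1). ∎

## Appendix A. Singular integrals and the linear flow

Define the Calderón commutators
$$C_n(f_1',\dots,f_n';g)=\frac1{\pi i}\,\mathrm{p.v.}\!\int\prod_{j=1}^n\frac{\Delta f_j}{\alpha-\beta}\,\frac{g(\beta)}{\alpha-\beta}\,d\beta .$$
We use the classical bound of Calderón and Coifman–McIntosh–Meyer; see [M, Theorem 1.1]. Let $1<r<\infty$. If one of $r_0,\dots,r_n$ equals $r$ and the others are $\infty$, then
$$\|C_n\|_r\le C_r^{\,n+1}\|g\|_{r_0}\prod_{j=1}^n\|f_j'\|_{r_j}.\tag{A.1}$$
Note that $[g,|D|]h=-iC_1(g';h)$.

**Lemma A.1.** *Let $n\ge1$, $r\in\{2,p\}$, and $|f|_r=\|f\|_{\dot B^{1/2}_{r,2}}+\|f'\|_r$. For any distinct $i,l\in\{0,\dots,n\}$, the function $B_n=B_n(f_1,\dots,f_n;f_0)$ satisfies*
$$\|B_n\|_r\le C^n\|f_i\|_r\prod_{j\ne i}\|f_j'\|_{W^{1,p}},\tag{A.2}$$
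$$\|B_n\|_2\le C^n\|f_i\|_\infty\|f_l'\|_2\prod_{j\ne i,l}\|f_j'\|_\infty,\tag{A.3}$$
$$\|B_n\|_r\le C^n|f_i|_r\prod_{j\ne i}|f_j|_\infty .\tag{A.4}$$

*Proof.* Let $C^{(i)}g$ be $C_{n-1}(\dots;g)$ with $f_i'$ omitted from $f_1',\dots,f_n'$. Splitting $\Delta f_i$ for $i\ge1$, or integrating by parts, gives
$$B_n=f_i\,C^{(i)}f_0'-C^{(i)}(f_if_0')=\sum_{j=1}^nC^{(j)}(f_j'f_0)-nC_n(f_1',\dots,f_n';f_0).$$
Now (A.1) yields (A.2) and (A.3). For (A.2), we bound $C^{(i)}f_0'$ in $W^{1,p}\subset L^\infty$ by the Leibniz rule.

For (A.4) with $n\ge2$, use Minkowski's inequality and Cauchy–Schwarz in $y=\alpha-\beta$, together with
$$\int\|f-f(\cdot-y)\|_r^2\,y^{-2}dy\sim\|f\|^2_{\dot B^{1/2}_{r,2}} .$$
For $n=1$ we have $B_1(f;g)=\sum_{\mu\le4\lambda}[f_\lambda,\mathbb H]g_\mu'$. Apply Hölder's inequality and Schur's test with the kernel $(\mu/\lambda)^{1/2}$. ∎

The next estimates are standard; compare [IP].

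**Lemma A.2.** *Let $\hat g$ be supported in $[\lambda/2,2\lambda]$, and put $h=t^{-1/2}\lambda^{3/4}$ with $t\ge1$. Then*
$$\|e^{\pm it\Lambda}g\|_\infty\lesssim h\|g\|_1,\tag{A.5}$$
$$\|e^{\pm it\Lambda}g\|_\infty\lesssim h\|\hat g\|_\infty+h^{3/2}\|\alpha g\|_2.\tag{A.6}$$

*Proof.* The phase $\Phi=\alpha\eta\pm t\sqrt\eta$ has $|\Phi''|\sim h^{-2}$ on $[\lambda/4,4\lambda]$. Van der Corput's lemma, applied to the kernel, gives (A.5).

Let $\eta_0$ minimize $|\Phi'|$ on this interval, so that $|\Phi'|\gtrsim h^{-2}|\eta-\eta_0|$. Bound the integral trivially on $|\eta-\eta_0|\le h$, and integrate by parts once elsewhere. This gives (A.6). ∎

## Appendix B. Lagrangian labels

### B.1. The initial data

**Lemma B.1.** *Under (1.2), at $t=0$ we have $\mathcal N(u,\xi)+\|\alpha u_\alpha\|_2+\|\kappa_\alpha-1\|_{H^s}\lesssim\epsilon$.*

*Proof.* Let $\mathcal K_0$ be the operator $\mathcal K$ built from $z_0$. We seek $\kappa=\alpha+g$, with $g$ real and $g(0)=0$, such that
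$$F:=(I-\mathbb H-\mathcal K_0)(g-\bar z_0)=0\quad\text{modulo constants}.$$
Consider the norm $\|g\|_{\dot H^{1/2}}+\|g'\|_X$, with $S=\alpha\partial$. By (A.4) and Lemma 4.1, which do not use (3.1), $\mathcal K_0$ has operator norm $O(\epsilon)$. A Neumann series therefore solves $\operatorname{Re}F=0$ with $g=O(\epsilon)$.

Since $(\mathbb H+\mathcal K_0)^2=I$, we have $(I+\mathbb H+\mathcal K_0)F=0$. Its imaginary part reads $(I+\operatorname{Re}\mathcal K_0)\operatorname{Im}F=0$, so $F=0$.

Finally, $\xi=(z_0-g)\circ\kappa^{-1}$, $u=z_1\circ\kappa^{-1}$ and $|\kappa|\sim|\alpha|$. The chain rule, interpolation and Sobolev embedding give the claim. ∎

### B.2. Proof of part (3)

By (2) and the chain rule, it suffices to prove $\|\kappa_\alpha-1\|_{H^s}\lesssim\epsilon$. By continuity we may assume that this norm is small, so that composition with $\kappa$ is bounded on $H^s$. We have
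$$\kappa_\alpha=(A\circ\kappa)/a,\qquad\partial_t\log a=J\circ\kappa .$$
It is thus enough to write $J$ as $D_t$ of an $O(\epsilon^2)$ function plus an error integrable in time, both in $H^s$.

As in Lemma 4.3, let $Q$ be the real solution of
$$\operatorname{Re}(I-\mathcal H)(QA\bar\zeta_\alpha)=\operatorname{Re}\big(2iB(u;\bar u)\big).$$
Then $Q=4\operatorname{Re}\Pi_{02}+O_3$, so $Q_\alpha$ obeys the bounds for $b_\alpha$ in (4.12) and (4.13).

Apply $D_t$ and subtract the result from the last line of (2.2). Using $D_t(A\bar\zeta_\alpha)=JA\bar\zeta_\alpha+A\bar u_\alpha$ and $(I-\mathcal H)(QA\bar u_\alpha)=B(QA\zeta_\alpha;\bar u)$, we get
$$J-D_tQ=\operatorname{Re}\big[iT(v_0,v_0,\bar v_2)+B_1(Q;\bar u)-B_1(u;Q)\big]+O_4 .$$
By (A.2) and the bounds for $Q_\alpha$, the $B_1$ terms are $O(\epsilon^3t^{-1-\gamma/4})$ in $H^s$. Up to the same error, (4.11), Lemma 4.4 and (4.3) give
$$iT(v_0,v_0,\bar v_2)=2i|\tilde v_1|^2\tilde v_2=-2D_t\big(|\tilde v_1|^2\tilde v_1\big)$$
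between the times $2^{j/\gamma}$ at which the cutoff jumps. The function $|\tilde v_1|^2\tilde v_1$ is $O(\epsilon^3t^{-1})$ in $H^s$, so its jumps are summable. ∎

### B.3. The corrections in Remark 1.2

**$z_\alpha-1$ need not decay.** For real $z_0$, the pair $z=\alpha+z_0(\alpha)$, $a=1/z_\alpha$ is a stationary solution of (1.1).

**$\|z-\alpha\|_{\dot H^{1/2}}$ need not be bounded.** The cause is the Stokes drift. Take data with $\|P_1(u,\Lambda\xi)\|_2\sim\epsilon$. This persists by (7.5).

Integrating (1.4) gives $\|\tilde v_1\|_2^2=\|\Lambda\tilde v_0\|_2^2+o(1)$, so $\|\tilde v_1\|_2\sim\epsilon$ for large $t$. Since $\|\tilde v_1\|_\infty\lesssim\epsilon t^{-1/2}$ and $\|\alpha\tilde v_1\|_2\lesssim\epsilon t$, half of this mass lies in $|\alpha|\sim t$. By (4.12),
$$b=\frac{2\alpha}t|\tilde v_1|^2+O(t^{-1-\gamma/3}).$$

By dominated convergence, the total inward motion of $\kappa(\alpha,\cdot)$ tends to $0$ as $|\alpha|\to\infty$. During $\tau\le t\le2\tau$, the labels $|\alpha|\sim\tau$ move outward by $\gtrsim\epsilon^2$ on average. So the odd part $f$ of $\kappa(t)-\kappa(0)$ satisfies $\int|f|^2/|\alpha|\to\infty$. For odd functions this integral is $\lesssim\|f\|_{\dot H^{1/2}}^2$. Since $z-\kappa$ is bounded in $\dot H^{1/2}$, the function $z-\alpha$ is not.

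**Without (H), the projection is needed.** Let $0\ne\hat g\in C_c^\infty(0,\infty)$, and take
$$z_1=0,\qquad z_0=c\epsilon\big(g+e^{-i\tau\Lambda}[g(\cdot/\tau)]\big).$$
For small $c$, (1.2) holds uniformly in $\tau\ge1$. Suppose the bound on $(I-\mathcal H)R$ held without the projection. Letting $\epsilon\to0$, we would get
$$\Big\|P_+\Big(\mathbf 1_{|\alpha|\ge1}\frac\tau\alpha|w|^2P_{<\tau^{-\gamma}}u\Big)\Big\|_2\lesssim\tau^{-1-\delta}$$
at time $\tau$, for the linear wave $\xi=\cos(t\Lambda)z_0/(c\epsilon)$.

At that time the second summand of $z_0$ focuses, and $P_{<\tau^{-\gamma}}u=\frac i2\tau^{-1/2}(\Lambda g)(\alpha/\tau)+O(\tau^{-3/4})$. By stationary phase, the function inside $P_+$ is $\tau^{-3/2}F(\alpha/\tau)+o(\tau^{-1})_{L^2}$ for some $0\ne F\in C_c^\infty$. Such an $F$ has $P_+F\ne0$. The left side is therefore $\sim\tau^{-1}$, a contradiction.
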